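\documentclass[12pt,a4paper,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\loc}{\mathrm{loc}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\title{Runge approximation and conformal metrics with prescribed curvature on open Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

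\begin{document}
\maketitle

\begin{abstract}
We prove a Runge theorem for the Gauss curvature equation $\Delta u=-\kappa e^{2u}$, where $\kappa$ is any positive, locally Lipschitz function on any open Riemann surface. Consequently every such function is the curvature of a conformal metric, with no condition at infinity. We also show that a bounded, locally Lipschitz function on the plane or the punctured plane is the curvature of a conformal metric as soon as it is positive at one point, and we construct universal metrics with variable curvature.
\end{abstract}

\noindent\textbf{Keywords:} Runge theory, conformal metrics, Berger--Nirenberg problem, Schwarzian derivative, universality

\smallskip
\noindent\textit{2020 Mathematics Subject Classification:} 30F45 $\cdot$ 30E10 $\cdot$ 35J61 $\cdot$ 53C18 $\cdot$ 30K20

\section{Introduction}

Let $X$ be an open (that is, connected and noncompact) Riemann surface. In a local coordinate, a conformal metric $\lambda$ on $X$ has the form $e^{u(z)}|dz|$ with $u$ real and continuous. We say that $\lambda$ has curvature $\kappa\in L^\infty_{\loc}(X)$ if the Gauss curvature equation
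\begin{equation}\label{eq:gauss}
\Delta u=-\kappa\,e^{2u}
\end{equation}
holds in the sense of distributions. The function $u$ is of class $C^2$ where $\kappa$ is locally Lipschitz, and smooth where $\kappa$ is smooth. Let $\Lambda_\kappa(U)$ be the set of metrics with curvature $\kappa$ on an open set $U$. For a compact set $K$, let $\Lambda_\kappa(K)$ consist of the metrics with curvature $\kappa$ on some neighborhood of $K$. Uniform approximation on $K$ refers to
\[
d_K(\lambda,\mu):=\max_K\big|\log(\lambda/\mu)\big|.
\]
The set $K$ is \emph{$\O$--convex} if no component of $X\setminus K$ is relatively compact in $X$.

\medskip
The question whether $\Lambda_\kappa(X)$ is nonempty is known as the Berger--Nirenberg problem. The basic obstruction is Ahlfors' lemma \cite{Ahl38}, which excludes $\kappa=-1$ on $\C$. Kazdan and Warner \cite{KW} showed that every smooth function on the plane is the curvature of some Riemannian metric, so the difficulty lies in keeping the conformal structure fixed. A second question is whether local solutions of \eqref{eq:gauss} can be approximated by global ones. For linear elliptic equations with unique continuation, the answer is the Runge theorem of Lax \cite{Lax} and Malgrange \cite{Mal}. The earlier results closest to ours are the following.

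\begin{itemize}
\item[(1)] (The plane)\\
Ni \cite{Ni}, McOwen \cite{McO}, Aviles \cite{Avi}, Cheng and Lin \cite{CL} and others construct metrics of finite total curvature on $\C$ under assumptions on $\kappa$ at infinity. Such metrics need not exist in general, see e.g.~\cite{MD}. Wu \cite{Wu} realizes every continuous $\kappa\ge0$ which is radially symmetric.

\item[(2)] (Surfaces of finite type, Hulin and Troyanov \cite[A.1]{HT})\\
On an open Riemann surface of finite type other than $\C$ and $\C^*=\C\setminus\{0\}$ there is no obstruction to prescribing a bounded curvature function. For unbounded $\kappa\le0$ on plane domains, see Kraus \cite{Kra}.

\item[(3)] (Constant curvature, Pohl and Roth \cite{PR})\\
Runge's theorem has analogues for locally univalent functions; see also Forstneri\v{c} \cite{For}. By Liouville's representation formula they yield, for constant $\kappa\ge0$, \emph{universal} metrics on simply connected domains. These are metrics whose pullbacks under the automorphisms are dense in $\Lambda_\kappa$.
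\end{itemize}

Pohl and Roth name the nonlinear equation \eqref{eq:gauss}, with $\kappa$ constant, as the motivation for their work, and they point to the dependence on Liouville's formula as a limitation. We show that neither a representation formula nor constancy of the curvature is needed. Positivity is enough.

\begin{thm}[Runge theorem for the Gauss curvature equation]\label{thm:A}
Let $\kappa$ be a positive, locally Lipschitz function on an open Riemann surface $X$, and let $K\subset X$ be compact and $\O$--convex. Then every metric in $\Lambda_\kappa(K)$ is a uniform limit on $K$ of metrics in $\Lambda_\kappa(X)$.
\end{thm}

This solves the Berger--Nirenberg problem for such functions on all open surfaces.

\begin{thm}[Prescribed positive curvature]\label{thm:B}
Every positive, locally Lipschitz function on an open Riemann surface is the curvature of a conformal metric.
\end{thm}

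The surface may have infinite genus, and $\kappa$ may grow, decay or oscillate arbitrarily fast. To our knowledge the result is new already for $\C$ and for the unit disk $\D$. Completeness of the metric cannot be required, by the Bonnet--Myers theorem. For bounded functions on the two surfaces excluded in (2), much less than positivity suffices.

\begin{thm}[Curvature which is positive somewhere]\label{thm:C}
Let $X=\C$ or $X=\C^*$. Every bounded, locally Lipschitz function on $X$ which is positive at some point is the curvature of a conformal metric on $X$.
\end{thm}

Neither the sign condition nor the boundedness can be omitted, see Example \ref{ex:unbounded}. Theorem \ref{thm:A} also leads to universality. Here is the simplest case of Theorem \ref{thm:univ}.

\begin{thm}[Universal metrics with variable curvature]\label{thm:D}
Let $\kappa$ be positive and locally Lipschitz on $\C$, with $\kappa(z+1)=\kappa(z)$. Then \eqref{eq:gauss} has an entire solution $u$ whose translates $u(\cdot+n)$, $n\in\N$, approximate every entire solution locally uniformly.
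\end{thm}

Our substitute for Liouville's formula is the Schwarzian derivative $T_u=u_{zz}-u_z^2$ of the metric, see \cite{OS}. It is holomorphic when $\kappa$ is constant. The idea of approximating the Schwarzian derivative by polynomials is used in \cite{PR}, and it is our starting point. In general $\bar\partial T_u=-\frac14\kappa_ze^{2u}$. We show that for positive $\kappa$ the integral of the right side grows at most like the \emph{square root} of the size of $T_u$. In terms of $T_u$, the exponential nonlinearity is therefore sublinear. This gives a priori estimates for a boundary value problem in which the high Fourier modes of $T_u$ are prescribed, and we solve that problem by degree theory.

\medskip
Section 2 contains more general statements, examples and open problems. All proofs are in Section 3.

\section{Results and open problems}

Throughout, $X$ is an open Riemann surface.

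\subsection{Runge--type theorems for the curvature equation}

On the set $K$ itself the curvature may change sign and need not be continuous. This will matter for Theorem \ref{thm:C}.

\begin{thm}\label{thm:runge}
Let $K\subset X$ be compact and $\O$--convex, and let $\kappa\in L^\infty_{\loc}(X)$ be positive and locally Lipschitz on $X\setminus K$. Then every metric in $\Lambda_\kappa(K)$ is a uniform limit on $K$ of metrics in $\Lambda_\kappa(X)$.
\end{thm}

\begin{cor}[Mergelyan--type theorem]\label{cor:merg}
Let $\kappa$ be positive and locally Lipschitz on $\C$, and let $K\subset\C$ be compact with connected complement. Every continuous function $u\colon K\to\R$ which solves \eqref{eq:gauss} in the interior of $K$ is a uniform limit on $K$ of entire solutions.
\end{cor}

\begin{example}
The conclusion of Theorem \ref{thm:A} fails for every continuous $\kappa$ which is negative at some point $z_0$. Indeed, Ahlfors' lemma bounds the density at $z_0$ of all metrics in $\Lambda_\kappa(X)$. But $\Lambda_\kappa(\{z_0\})$ contains metrics of arbitrarily large density at $z_0$. To see this, apply Lemma \ref{lem:pert} to a large constant multiple of $|dz|$ and to $\kappa_n=\kappa\mathbf 1_{\{|z-z_0|<1/n\}}$.
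\end{example}

\begin{problem}
Do Theorems \ref{thm:A} and \ref{thm:B} hold for smooth $\kappa\ge0$? Do they hold for positive $\kappa$ which are merely continuous?
\end{problem}

\subsection{Conformal metrics with prescribed curvature}

Theorem \ref{thm:B} is a special case of the following result.

\begin{thm}\label{thm:exist}
If $\kappa\in L^\infty_{\loc}(X)$ is positive and locally Lipschitz outside a compact set, then $\Lambda_\kappa(X)\neq\emptyset$.
\end{thm}

Theorem \ref{thm:C} rests on an alternative. Either $\kappa$ is positive along a divergent path, or it has a positive local maximum which is enclosed by smaller values. In the first case Theorem \ref{thm:runge} lets us push a singularity along the path to infinity. In the second case there is a metric which concentrates near the maximum.

\begin{example}\label{ex:unbounded}
The function $\kappa=-1$ shows that the sign condition in Theorem \ref{thm:C} cannot be dropped. Next, let $\kappa\le-e^{2|z|^2}$ for $\Re z>0$, and let $\kappa$ be arbitrary elsewhere. A solution $u$ would be subharmonic for $\Re z>0$, and Ahlfors' lemma on unit disks would give $u(z)\le\log2-(|z|-1)^2$ for $\Re z\ge1$. The maximum principle for $u+A\Re z$ then yields $u(2)\le\log2-A$ for all $A>0$. So there is no solution.
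\end{example}

\begin{problem}
On which Riemann surfaces of infinite type does Theorem \ref{thm:C} hold?
\end{problem}

\subsection{Universal conformal metrics with variable curvature}

With the topology of locally uniform convergence, $\Lambda_\kappa(X)$ is separable and completely metrizable. The next definition is modeled on the hypotheses in \cite{PR}.

\begin{definition}\label{def:adm}
A sequence $(\phi_n)$ of locally univalent holomorphic self--maps of $X$ is \emph{admissible} if every compact set lies in a compact $\O$--convex set $K$ such that, for infinitely many $n$, the map $\phi_n$ is injective near $K$, $\phi_n(K)\cap K=\emptyset$, and $K\cup\phi_n(K)$ is $\O$--convex.
\end{definition}

\begin{thm}\label{thm:univ}
Let $\kappa$ be positive and locally Lipschitz on $X$, let $(\phi_n)$ be admissible, and suppose that $\kappa\circ\phi_n\to\kappa_\infty$ locally uniformly. Then, for all $\lambda$ in a dense $G_\delta$--subset of the nonempty space $\Lambda_\kappa(X)$, every metric in $\Lambda_{\kappa_\infty}(X)$ is the limit of a subsequence of $(\phi_n^*\lambda)$.
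\end{thm}

Theorem \ref{thm:D} is the case $X=\C$, $\phi_n(z)=z+n$.

\section{Proofs}

A \emph{compact domain} is the closure of a connected, relatively compact open set with smooth boundary. We write $\Delta_\lambda=e^{-2u}\Delta$ for the Laplacian of $\lambda=e^u|dz|$. If $\lambda$ has curvature $\kappa_0$, then $e^w\lambda$ has curvature $\kappa$ exactly when
\[
\Delta_\lambda w+\kappa e^{2w}-\kappa_0=0 .
\]
We put $\T=\R/2\pi\Z$ and use the coordinate $\zeta=t+i\theta$ on the cylinder $\R\times\T$. The logarithmic potential on $\C$ is $G\mu=-\frac1{2\pi}\log|\cdot|*\mu$. For standard elliptic estimates we refer to \cite{GT}.

Let $V$ be a bounded function. By the min--max principle and unique continuation, each Dirichlet eigenvalue of $-\Delta_\lambda-V$ decreases strictly when a compact domain is enlarged. Hence $\Delta_\lambda+V\colon H^2\cap H^1_0\to L^2$ is invertible on all but countably many members of a strictly increasing family of compact domains. We call these members \emph{nondegenerate} for $\Delta_\lambda+V$.

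\begin{lem}\label{lem:pert}
Let $U\subset X$ be open, $K\subset U$ compact and $\lambda\in\Lambda_\kappa(U)$. If $\kappa_n\in L^\infty_{\loc}(U)$ and $\kappa_n\to\kappa$ in $L^2_{\loc}(U)$, then for large $n$ there are $\lambda_n\in\Lambda_{\kappa_n}(K)$ with $d_K(\lambda_n,\lambda)\to0$.
\end{lem}

\begin{proof}
Choose a neighborhood $D\subset U$ of $K$ which is a finite disjoint union of compact domains, each nondegenerate for $\Delta_\lambda+2\kappa$. Since $H^2(D)\subset C(D)$, the map $(w,k)\mapsto\Delta_\lambda w+ke^{2w}-\kappa$ is smooth from $(H^2\cap H^1_0)(D)\times L^2(D)$ to $L^2(D)$. Apply the implicit function theorem at $(0,\kappa)$.
\end{proof}

\subsection{Two estimates in terms of the Schwarzian derivative}

If $u$ solves \eqref{eq:gauss} and $\kappa$ is Lipschitz, then $u\in W^{3,p}_{\loc}$ for all $p<\infty$. From $u_{z\bar z}=-\frac14\kappa e^{2u}$ we obtain
\begin{equation}\label{eq:dbar}
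(T_u)_{\bar z}=-\tfrac14\kappa_z\,e^{2u},\qquad\text{where } T_u:=u_{zz}-u_z^2 .
\end{equation}
Along a line, $u_z$ satisfies a Riccati equation. We treat it with a variant of the Pr\"ufer angle from Sturm--Liouville theory; compare also Ahlfors' Schwarzian derivative of a curve \cite{Ahl88}. Here the sign of $\kappa$ is decisive.

\begin{lem}\label{lem:ode}
Let $u$ solve \eqref{eq:gauss} on $I\times\T$, where $I$ is an open interval, $\kappa>0$, and $\frac12\log\kappa$ has Lipschitz constant $L$. Put $c=\frac12\sqrt\kappa\,e^u$.
\begin{itemize}
\item[(a)] For every $t\in I$,
\[
\int_\T|u_t|\,d\theta\le4\pi L+4\Big(2\pi\int_\T|T_u|\,d\theta\Big)^{1/2}.
\]
\item[(b)] Let $r>0$ and $Q=(r^2+|u_\zeta|^2+c^2)/c$. Then, for every $\theta$ and almost every $t$,
\[
|\partial_t\log Q|\le r+L+|T_u|/r .
\]
\end{itemize}
\end{lem}

\begin{proof}
Let $z=x+iy$ be $-i\zeta$ in case (a) and $\zeta$ in case (b). This choice does not affect $|T_u|$. Write $T=T_u$ and $p=u_z=a+ib$, and let a prime denote $\partial_x=\partial_z+\partial_{\bar z}$ along a line $y=\mathrm{const}$. Then
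\begin{equation}\label{eq:ric}
p'=p^2-c^2+T,\qquad c'=(2a+\eta)c,\qquad\text{with }|\eta|\le L .
\end{equation}

(a) Put $\beta=\sqrt{b^2+c^2}>0$ and $g=a+i\beta$. By \eqref{eq:ric},
\[
g'=g^2+\Re T+i\,\frac b\beta\Im T+i\,\frac{\eta c^2}\beta ,
\]
so $|g'-g^2|\le|T|+L\beta$. For $r>0$ the angle $\vartheta=\arg(g+ir)\in(0,\pi)$ is periodic in $x$. We have $|g+ir|\ge\beta+r$ and
\[
\Im\frac{g^2}{g+ir}=\Im\Big(g-ir-\frac{r^2}{g+ir}\Big)\ge\beta-r .
\]
Hence $\vartheta'\ge\beta-r-L-|T|/r$. Integration over a period gives
\[
\int_\T\beta\,dx\le2\pi(r+L)+\frac1r\int_\T|T|\,dx .
\]
Now use $|u_t|=2|b|\le2\beta$ and optimize in $r$.

(b) From \eqref{eq:ric} we compute
\[
c\,Q'=-2ar^2+2\Re(\bar p\,T)+\eta\,(c^2-r^2-|p|^2).
\]
Since $2r|p|\le r^2+|p|^2\le cQ$, the three terms are bounded by $r\,cQ$, $(|T|/r)\,cQ$ and $L\,cQ$.
\end{proof}

\subsection{Crossing a collar}

Let $M\subset X$ be a compact domain. Suppose that a closed collar $Z\subset M$ of one boundary curve is identified with $[-\delta,\ell]\times\T$ by a conformal coordinate $\zeta=t+i\theta$ defined near $Z$, where $\delta,\ell>0$ and the curve is $\{t=\ell\}$. For $0\le b\le\ell$ put $M_b=M\setminus\{t>b\}$. The following proposition is the main step of the paper.

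\begin{prop}\label{prop:collar}
Let $\kappa\in L^\infty_{\loc}(X)$ be positive and Lipschitz near $Z$, and let $0<\ell'<\ell$. Every $\lambda_0\in\Lambda_\kappa(M_0)$ is a uniform limit on $M_0$ of continuous metrics on $M$ which have curvature $\kappa$ in the interior of $M_{\ell'}$.
\end{prop}

\begin{proof}
\textit{Step 1. A family of boundary value problems.}
After moving the origin of $t$ slightly to the right, we may assume that $M_0$ is nondegenerate for $\Delta_{\lambda_0}+2\kappa$. We then decrease $\delta$ so that $\delta<1$, $\lambda_0\in\Lambda_\kappa(M_{3\delta})$ and $3\delta<\ell'<\ell-2\delta$. Put $Z'=(\ell-\delta,\ell)\times\T$.

First we extend $\lambda_0=e^{u_0}|d\zeta|$ with positive curvature. The function
\[
v_A=\log\frac{A}{\cosh A(t-2\delta)}
\]
solves \eqref{eq:gauss} with curvature $1$. For large $A$ we have $v_A>u_0+1$ on $t=2\delta$ and $v_A<u_0-1$ on $t=3\delta$. Let $\rho$ be smooth and convex with $\rho(x)=|x|$ for $|x|\ge1$. Define $v=u_0$ for $t\le2\delta$, $v=v_A$ for $t\ge3\delta$, and
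\[
v=\tfrac12\big(u_0+v_A-\rho(u_0-v_A)\big)
\]
in between. Since $|\rho'|\le1$ and $\rho''\ge0$, the function $\Delta v$ is negative on $Z$, and it is Lipschitz. So we obtain a metric $\tilde\lambda$ on $M$, equal to $\lambda_0$ on $M_{2\delta}$ and to $e^v|d\zeta|$ on $Z$, whose curvature $\kappa_0$ is positive and Lipschitz on $Z$. We denote its Laplacian by $\tilde\Delta$.

Choose $\kappa_1$ equal to $\kappa$ on $M_{\ell'}$, equal to $1$ on $Z'$, and positive and Lipschitz on $Z$. For $0\le s\le1$ put $\kappa_s=(1-s)\kappa_0+s\kappa_1$. Then $\kappa_s=\kappa$ on $M_{2\delta}$ and $\kappa_s=1$ on $Z'$.

Let $N\ge1/\delta$ be an integer. Let $\mathcal E$ be the space of real functions $w\in H^2(M)$ which vanish on $\partial M\setminus\{t=\ell\}$ and whose restriction to $t=0$ has the form
\begin{equation}\label{eq:h}
h(\theta):=w(0,\theta)=\sum_{|n|>N}h_ne^{in\theta}.
\end{equation}
Let $\Pi$ be the orthogonal projection of $L^2(Z',\C)$ onto the closed span $\mathcal A_N$ of the functions $e^{n\zeta}$, $n>N$. We look for $w\in\mathcal E$ with
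\begin{equation}\label{eq:bvp}
\tilde\Delta w+\kappa_se^{2w}-\kappa_0=0\ \text{ on }M,\qquad
\Pi\big(w_{\zeta\zeta}-2v_\zeta w_\zeta-w_\zeta^2\big)=0 .
\end{equation}
In Steps 2--6, $w$ is a solution of \eqref{eq:bvp} with
\begin{equation}\label{eq:small}
\max_{M_\delta}|w|\le\varepsilon .
\end{equation}
Here $\varepsilon\in(0,1)$ is a small number, which is fixed in Steps 2 and 3 independently of $N$. Constants $C$ do not depend on $N$, $s$, $w$ or $\varepsilon$. Constants $C_N$ may depend on $N$.

\medskip
\textit{Step 2. A representation formula.}
On $Z$ put $u=v+w$ and
\[
\tau=T_u-T_v=w_{\zeta\zeta}-2v_\zeta w_\zeta-w_\zeta^2 .
\]
By \eqref{eq:dbar},
\begin{equation}\label{eq:F}
F:=\tau_{\bar\zeta}=-\tfrac14e^{2v}\big((\kappa_s)_\zeta\,e^{2w}-(\kappa_0)_\zeta\big).
\end{equation}
This function is bounded and vanishes on $Z'$.

Interior estimates and \eqref{eq:small} give $|\nabla w|\le C\varepsilon\le1$ for $|t|\le\delta/2$, if $\varepsilon$ is small. Hence
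\[
t_1:=\sup\Big\{b\in(0,\ell):\int_0^b|\nabla w(t,\theta)|\,dt\le1\text{ for all }\theta\Big\}\ge\frac\delta2 ,
\]
and $|w|\le2$ for $0\le t\le t_1$. We measure $w$ on the three parts of $M$ by
\begin{gather*}
E_0=\max_{M_0}|w|+\max_{-\delta/2\le t\le0}|\nabla w|,\\
E_1=\max_{0\le t\le t_1}e^{-Nt}|w|,\qquad
E_2=\int_{t_1}^\ell\!\int_\T e^{-Nt}|F|\,d\theta\,dt ,
\end{gather*}
and we set $S=se^{-2N\delta}$ and $E=E_0+E_1+E_2+S<\infty$. Our first goal is $E\le2S$. Since $\kappa_s=\kappa_0$ for $t\le2\delta$, we have
\begin{equation}\label{eq:tame}
|\Delta w|+|F|\le C\big(|w|+s\mathbf 1_{\{t\ge2\delta\}}\big)\le CEe^{Nt},\qquad0\le t\le t_1 .
\end{equation}

Consider the Cauchy transform
\[
\mathcal CF(\zeta)=\frac1\pi\int_0^\ell\!\int_\T\frac{e^{N(\zeta-\zeta')}}{1-e^{\zeta'-\zeta}}\,F(\zeta')\,d\theta'\,dt',\qquad\zeta'=t'+i\theta'.
\]
It is continuous on $\R\times\T$, and $\bar\partial\,\mathcal CF=F$ for $0<t<\ell$. For $0\le t,t'\le\ell$ the kernel is bounded by
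\begin{equation}\label{eq:kernel}
Ce^{N(t-t')}/\operatorname{dist}(\zeta,\zeta'),
\end{equation}
with the distance taken on the cylinder. The fraction in the integral equals $\sum_{n\le N}e^{n(\zeta-\zeta')}$ for $t>t'$ and $-\sum_{n>N}e^{n(\zeta-\zeta')}$ for $t<t'$. So $\mathcal CF$ has only Fourier modes $n\le N$ on $Z'$, and only modes $n>N$ on $t=0$. On $Z'$ the function $\tau$ is holomorphic, and by \eqref{eq:bvp} it also has only modes $n\le N$. Therefore
\begin{equation}\label{eq:rep}
\tau=H+\mathcal CF,\qquad H(\zeta)=\sum_{n\le N}H_ne^{n\zeta},\qquad0<t<\ell ,
\end{equation}
and $H$ is continuous up to $t=0$. On $t=0$, this is the splitting of $\tau$ into the modes $n\le N$ and $n>N$. By \eqref{eq:tame} and \eqref{eq:kernel},
\begin{equation}\label{eq:CF}
|\mathcal CF(\zeta)|\le Ce^{Nt}\Big(E+\frac{E_2}{t_1-t}\Big)\le\frac{CEe^{Nt}}{t_1-t},\qquad0\le t<t_1 .
\end{equation}

\medskip
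\textit{Step 3. Estimate of $E_0$.}
Let $\hat h$ be the harmonic function on $M_0$ with the boundary values of $w$. Then $|\hat h|\le\max|h|$ and
\[
(\tilde\Delta+2\kappa)(w-\hat h)=-\kappa(e^{2w}-1-2w)-2\kappa\hat h .
\]
Nondegeneracy gives $\max_{M_0}|w|\le C\varepsilon\max_{M_0}|w|+C\max|h|$. We fix $\varepsilon$ so small that the first term can be absorbed.

For $t\le0$ let $h^*=\sum h_ne^{|n|t+in\theta}$ be the bounded harmonic extension of $h$. The function $w-h^*$ vanishes on $t=0$. On $[-\delta,0]\times\T$ both this function and its Laplacian $-\kappa e^{2v}(e^{2w}-1)$ are bounded by $C\max|h|$. Hence so is its gradient for $-\delta/2\le t\le0$, and
\begin{equation}\label{eq:E0a}
E_0\le C\sum_{|n|>N}|n||h_n|\le CN^{-1/2}\Big(\sum_{n>N}n^4|h_n|^2\Big)^{1/2}.
\end{equation}
Here we used that $h$ is real.

For $-\delta/2\le t\le0$ the Laplacian of $w-h^*$ has Lipschitz norm at most $CE_0$. The boundary Schauder estimate gives $|(w-h^*)_{\zeta\zeta}|\le CE_0$ on $t=0$. Thus
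\[
\tau(0,\theta)=\sum_{n>N}n^2h_ne^{in\theta}+R(\theta),\qquad|R|\le CE_0 .
\]
We compare this with \eqref{eq:rep}. By Parseval's identity, \eqref{eq:CF} and $t_1\ge\delta/2$,
\begin{equation}\label{eq:H}
\Big(\sum_{n\le N}|H_n|^2\Big)^{1/2}\le CE_0,\qquad\Big(\sum_{n>N}n^4|h_n|^2\Big)^{1/2}\le CE .
\end{equation}
Together with \eqref{eq:E0a}, this yields
\begin{equation}\label{eq:E0}
E_0\le CN^{-1/2}E .
\end{equation}

\medskip
\textit{Step 4. Estimate of $E_1$.}
By \eqref{eq:H} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:Hpt}
|H(\zeta)|\le CEe^{Nt}t^{-1/2},\qquad 0<t<\ell .
\end{equation}
So \eqref{eq:tame}, \eqref{eq:rep} and \eqref{eq:CF} give
\[
|\tau|+|\Delta w|\le CEe^{Nt}\Big(t^{-1/2}+\frac1{t_1-t}\Big),\qquad0<t<t_1 .
\]
For fixed $\theta$ we have
\[
\partial_tw_\zeta=(2v_\zeta+w_\zeta)\,w_\zeta+\tau+\tfrac14\Delta w ,
\]
and $\int_0^{t_1}|2v_\zeta+w_\zeta|\,dt\le C$ by the definition of $t_1$. Gronwall's lemma yields
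\[
|\nabla w(t,\theta)|\le CE_0+C\int_0^t\big(|\tau|+|\Delta w|\big)\,dt',\qquad 0\le t<t_1 .
\]
We integrate once more. For $0\le t<b\le t_1$ we have $(b-t)/(t_1-t)\le1$. Using also \eqref{eq:E0}, we find
\begin{equation}\label{eq:star}
\begin{split}
|w(b,\theta)|+\int_0^b|\nabla w|\,dt
&\le CE_0+C\int_0^b(b-t)\big(|\tau|+|\Delta w|\big)\,dt\\
&\le CE_0+CE\int_0^be^{Nt}\big(t^{-1/2}+1\big)\,dt\le CN^{-1/2}Ee^{Nb}.
\end{split}
\end{equation}
If $t_1<\ell$, the integral on the left equals $1$ for $b=t_1$ and some $\theta$. Hence
\begin{equation}\label{eq:E1}
E_1\le CN^{-1/2}E,\qquad\text{and}\qquad e^{-Nt_1}\le CN^{-1/2}E\quad\text{if }t_1<\ell .
\end{equation}

\medskip
\textit{Step 5. Estimate of $E_2$.}
We may assume $t_1<\ell-\delta$, since otherwise $E_2=0$. Put
\[
m(t)=-\int_\T u_t\,d\theta,\qquad J(t)=e^{-Nt}\int_\T|\tau|\,d\theta,\qquad f(t)=e^{-Nt}\int_\T|F|\,d\theta .
\]
By \eqref{eq:tame} and the definition of $E_2$, we have $\|f\|_{L^1(0,\ell)}\le CE$. By \eqref{eq:kernel}, \eqref{eq:rep} and \eqref{eq:H},
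\[
J(t)\le CE+C\int_0^\ell\big(1+\big|\log|t-t'|\big|\big)f(t')\,dt' .
\]
Young's inequality gives $\|J\|_{L^4(0,\ell)}\le CE$.

We have $m'=\int_\T\kappa_se^{2u}\,d\theta>0$ and $|m(0)|\le C$. As $T_v$ is bounded, Lemma \ref{lem:ode}(a) shows that
\[
m(t)-m(t_1)\le m(t)-m(0)\le C\big(1+e^{Nt/2}J(t)^{1/2}\big),\qquad t_1\le t<\ell .
\]
By \eqref{eq:F}, $\int_\T|F|\,d\theta\le C(1+m')$. Moreover $e^{-Nt'}\le2N\int_{t'}^\ell e^{-Nt}\,dt$ for $t'\le\ell-\delta$, because $N\delta\ge1$. Fubini's theorem and H\"older's inequality with exponents $8$ and $8/7$ now give
\begin{align*}
E_2&\le Ce^{-Nt_1}+C\int_{t_1}^{\ell-\delta}e^{-Nt'}m'(t')\,dt'\\
&\le Ce^{-Nt_1}+CN\int_{t_1}^\ell e^{-Nt}\big(m(t)-m(t_1)\big)\,dt\\
&\le Ce^{-Nt_1}+CN\int_{t_1}^\ell e^{-Nt/2}J(t)^{1/2}\,dt
\le Ce^{-Nt_1}+CN^{1/8}e^{-Nt_1/2}E^{1/2}.
\end{align*}
By \eqref{eq:E1} we conclude that $E_2\le CN^{-1/8}E$.

Adding the three estimates, we get $E\le CN^{-1/8}E+S$. So for all large $N$,
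\begin{equation}\label{eq:E}
E\le2se^{-2N\delta}.
\end{equation}
For large $N$, \eqref{eq:E1} then forces $t_1\ge2\delta$. If $s=0$, then $E=0$, and \eqref{eq:E1} forces $t_1=\ell$. Thus
\begin{equation}\label{eq:apriori}
\max_{M_\delta}|w|\le2e^{-N\delta},\qquad\text{and}\qquad w=0\ \text{ if }s=0 .
\end{equation}

\medskip
\textit{Step 6. A bound on all of $M$.}
Fix a large $N$ and let $B=\max_{0\le t\le\ell}|u|$. On $[0,\ell]\times\T$ we have $|F|\le Ce^{2B}$, and $\|F\|_{L^1}\le C_N$ by \eqref{eq:E}. By \eqref{eq:kernel}, for every $\theta$,
\[
\int_0^\ell|\mathcal CF(t,\theta)|\,dt\le C_N\int_0^\ell\!\int_\T\big(1+\big|\log\operatorname{dist}(\theta,\theta')\big|\big)|F|\,d\theta'\,dt'\le C_N(1+B).
\]
For the last inequality, use the pointwise bound on $F$ where $\operatorname{dist}(\theta,\theta')<e^{-2B}$, and the $L^1$ bound elsewhere. In view of \eqref{eq:rep} and \eqref{eq:Hpt}, there is $r\ge1$, independent of $s$ and $w$, such that
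\[
\int_0^\ell|T_u(t,\theta)|\,dt\le\frac r2\,(1+B)\qquad\text{for all }\theta .
\]
We apply Lemma \ref{lem:ode}(b) with this $r$. Since $Q\le C_N$ on $t=0$, we get $\log Q\le C_N+B/2$ for $0\le t<\ell$. But $Q\ge\max(c,1/c,|u_\zeta|)$ and $|u|\le|\log c|+C$. Hence $B\le C_N+B/2$. So $B$ and $Q$ are bounded, and
\begin{equation}\label{eq:global}
\max_M|w|+\sup_{Z'}|\nabla w|\le C_N .
\end{equation}

\medskip
\textit{Step 7. The linearized problem.}
We claim that for large $N$ the real linear operator
\[
\mathcal L\colon\mathcal E\to L^2(M)\times\mathcal A_N,\qquad
\mathcal Lw=\big(\tilde\Delta w+2\kappa_0w,\ \Pi(w_{\zeta\zeta}-2v_\zeta w_\zeta)\big),
\]
is an isomorphism. It is a compact perturbation of $w\mapsto(\tilde\Delta w,\Pi w_{\zeta\zeta})$. Consider the latter operator on the space $\mathcal E'$ which is defined like $\mathcal E$, but without the condition \eqref{eq:h}. The map $\tilde\Delta\colon\mathcal E'\to L^2(M)$ is onto. Its kernel is parametrized by the real boundary values $g=\sum g_ne^{in\theta}\in H^{3/2}(\T)$ on $t=\ell$. On $Z$, an element of the kernel is
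\[
w=\sum_n g_ne^{|n|(t-\ell)+in\theta}+w^\circ,
\]
where $w^\circ$ is harmonic and vanishes on $t=\ell$. Since $w^\circ$ extends by reflection, the map $g\mapsto\Pi w^\circ_{\zeta\zeta}$ is compact. The remaining part of $\Pi w_{\zeta\zeta}$ is
\[
g\mapsto\sum_{n>N}n^2g_ne^{n(\zeta-\ell)} .
\]
The norm of $e^{n(\zeta-\ell)}$ in $L^2(Z')$ is comparable to $n^{-1/2}$. So this map is onto $\mathcal A_N$, and its kernel has real dimension $2N+1$. As $\mathcal E$ has codimension $2N+1$ in $\mathcal E'$, the operator $\mathcal L$ is Fredholm of index $0$.

Now let $\mathcal Lw=0$ and put $\tau=w_{\zeta\zeta}-2v_\zeta w_\zeta$. Then
\[
F:=\tau_{\bar\zeta}=-\tfrac12(\kappa_0)_\zeta\,e^{2v}w ,
\]
so $F=0$ on $Z'$ and $|\Delta w|+|F|\le C|w|$ on all of $Z$. In the derivation of \eqref{eq:E0} and \eqref{eq:star}, condition \eqref{eq:small} and the integral bound defining $t_1$ served only to control nonlinear terms and to ensure $t_1\ge\delta/2$. These two estimates therefore hold now with $t_1=\ell$ and $E_2=S=0$. They give $E\le CN^{-1/2}E$. Hence $w=0$ for large $N$, which proves the claim.

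\medskip
\textit{Step 8. Conclusion.}
Problem \eqref{eq:bvp} is equivalent to $w+\mathcal L^{-1}\mathcal N_s(w)=0$, where
\[
\mathcal N_s(w)=\big(\kappa_se^{2w}-\kappa_0-2\kappa_0w,\ -\Pi(w_\zeta^2)\big).
\]
The map $(s,w)\mapsto\mathcal N_s(w)$ is continuous and compact, since $H^2(M)$ embeds compactly in $C(M)$ and in $W^{1,4}(M)$. By \eqref{eq:global}, there is $R_N$ such that $\|w\|_{H^2}<R_N$ for all solutions satisfying \eqref{eq:small}. Let $2e^{-N\delta}<\varepsilon$. By \eqref{eq:apriori}, no solution lies on the boundary of
\[
\Big\{w\in\mathcal E:\ \|w\|_{H^2}<R_N,\ \max_{M_\delta}|w|<\varepsilon\Big\}.
\]
For $s=0$ the only solution in this set is $w=0$, and $\mathcal N_0(w)=O(\|w\|_{H^2}^2)$. So the Leray--Schauder degree equals $1$. By homotopy invariance there is a solution $w$ in this set for $s=1$. The metric $e^w\tilde\lambda$ has curvature $\kappa_1$, and $d_{M_0}(e^w\tilde\lambda,\lambda_0)\le2e^{-N\delta}$. Since $N$ can be arbitrarily large, the proof is complete.
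\end{proof}

\subsection{Proofs of Theorems \ref{thm:runge} and \ref{thm:exist}, and Corollary \ref{cor:merg}}

\begin{proof}[Proof of Theorem \ref{thm:runge}]
Let $\lambda\in\Lambda_\kappa(K)$ and let $K'\supset K$ be compact. It suffices to approximate $\lambda$ on $K$ by metrics in $\Lambda_\kappa(K')$. Indeed, we can then proceed along an exhaustion of $X$ by $\O$--convex compact sets, with summable errors, and \eqref{eq:gauss} is preserved under locally uniform limits.

Choose a smoothly bounded, $\O$--convex compact neighborhood $A$ of $K$ with $\lambda\in\Lambda_\kappa(A)$, and a compact domain $M$ whose interior $M^\circ$ contains $A\cup K'$. There is a finite union $\Gamma\subset M^\circ$ of smooth arcs and points such that, with $\Sigma=A\cup\Gamma$, the set $M^\circ\setminus\Sigma$ is a disjoint union of ring domains $R_1,\dots,R_m$, each with one end at $\Sigma$ and the other at a boundary curve of $M$.

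To construct $\Gamma$, consider a component $P$ of $M\setminus A^\circ$. It contains at least one boundary curve of $M$, because $A$ is $\O$--convex. Attach a disk to each such curve. Triangulate the resulting surface so that each disk lies inside a triangle of its own. In the dual graph choose a spanning forest with one tree for each of these triangles. Let $\Gamma\cap P$ consist of the vertices and of the edges not crossed by the forest. Its complement is a union of disjoint open disks, each containing exactly one attached disk, as required.

Using a cutoff function, choose a metric on $X$ which equals $\lambda$ near $A$ and has locally bounded curvature $\tilde\kappa$. Let $\kappa_n=\kappa$ on the $1/n$--neighborhood of $\Sigma$, for some fixed Riemannian distance, and $\kappa_n=\tilde\kappa$ elsewhere. Since $\Gamma$ has area zero, $\kappa_n\to\tilde\kappa$ in $L^2_{\loc}$. By Lemma \ref{lem:pert}, we can approximate $\lambda$ on $A$ by a metric $\lambda_1\in\Lambda_\kappa(\Sigma)$.

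Each $R_j$ is conformally a cylinder $(\alpha_j,\beta_j)\times\T$ with coordinate $t_j+i\theta$, where the end $t_j\to\alpha_j$ is at $\Sigma$. On $R_j$ the function $\kappa$ is positive and locally Lipschitz. The compact domains
\[
\Sigma\cup\{t_1\le s_1\}\cup\dots\cup\{t_m\le s_m\},\qquad\alpha_j<s_j<\beta_j,
\]
shrink to $\Sigma$ as all $s_j\to\alpha_j$, and they exhaust $M^\circ$ as all $s_j\to\beta_j$. So $\lambda_1$ has curvature $\kappa$ near one of them. Proposition \ref{prop:collar}, applied with slightly larger values of the parameters, lets us increase one $s_j$ as far as we like, with an arbitrarily small error on $A$. After $m$ such steps we obtain a metric in $\Lambda_\kappa(K')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Let $K$ be a compact $\O$--convex set outside which $\kappa$ is positive and locally Lipschitz. Solving a Poisson equation on a larger compact domain, we find a flat metric near $K$. Since $\kappa/n^2\to0$, Lemma \ref{lem:pert} gives $\lambda_n\in\Lambda_{\kappa/n^2}(K)$ for large $n$. Then $\lambda_n/n\in\Lambda_\kappa(K)$, and Theorem \ref{thm:runge} applies.
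\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:merg}]
Let $V=\kappa e^{2u}$ on $K$ and $V=0$ elsewhere. The function $h=u-GV$ is continuous on $K$ and harmonic in its interior. Since $\C\setminus K$ is connected, Walsh's theorem \cite{Wal} gives harmonic polynomials $h_n\to h$, uniformly on $K$. Put $V_n=Ve^{2(h_n-h)}$. On a large disk which is nondegenerate for $\Delta+2V$, the implicit function theorem gives $w_n\to0$ in $H^2$ with $\Delta w_n+V_ne^{2w_n}-V=0$. Then $u_n=GV+h_n+w_n$ solves \eqref{eq:gauss} with curvature $\kappa\mathbf 1_K$, and $u_n\to u$ uniformly on $K$. If $K_j$ is the $1/j$--neighborhood of $K$, then $\kappa\mathbf 1_{K_j}\to\kappa\mathbf 1_K$ in $L^2$. So, by Lemma \ref{lem:pert}, $e^{u_n}|dz|$ can be approximated on $K$ by metrics in $\Lambda_\kappa(K)$. Now apply Theorem \ref{thm:runge}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:C}}

Let $\kappa(z_0)=2c>0$, and let $Y$ be the component of $\{z\in X:\kappa(z)\ge c\}$ which contains $z_0$.

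If $Y$ is not compact, cover it by a family of disks which is locally finite in $X$, each disk meeting $Y$ and being relatively compact in $\{\kappa>0\}$. The intersection graph of the disks is infinite, connected and locally finite. By K\"onig's lemma, $\{\kappa>0\}$ contains a divergent path, and hence a smooth, properly embedded ray. If $X=\C^*$, we may assume after an inversion that this ray tends to $\infty$.

If $Y$ is compact, it lies in a compact, relatively open subset of $\{\kappa\ge c\}$. So it has a relatively compact open neighborhood $W$ in $X$ with $\kappa<c$ on $\partial W$.

In both cases we regard $\kappa$ as an element of $L^\infty(\C)$. The theorem then follows from the next two propositions.

\begin{prop}\label{prop:ray}
Let $\gamma\colon[0,\infty)\to\C$ be a smooth proper embedding. If $\kappa\in L^\infty(\C)$ is positive and locally Lipschitz in a neighborhood of $\gamma$, then $\Lambda_\kappa(\C)\ne\emptyset$.
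\end{prop}

\begin{proof}
Choose a bounded, positive, locally Lipschitz function $\kappa^*$ on $\C$ which equals $\kappa$ near $\gamma$. For $j=0,1,\dots$ let $f_j$ map $\D$ conformally onto $U_j=\C\setminus\gamma([j,\infty))$. A branch of $\sqrt{z-\gamma(j)}$ maps $U_j$ onto a Jordan domain in the sphere whose boundary is smooth except at $\infty$. By the theorems of Carath\'eodory and Kellogg--Warschawski \cite{Pom}, $f_j$ extends smoothly to $\overline\D\setminus\{p_j\}$, where $p_j\in\partial\D$ corresponds to $\infty$. Define
\[
k_j(z)=\kappa(f_j(z))\quad\text{for }|z|<1,\qquad k_j(z)=\kappa^*(f_j(1/\bar z))\quad\text{for }|z|\ge1,\ z\ne p_j .
\]
Then $k_j$ is bounded. It is positive and locally Lipschitz near every point $z\ne p_j$ with $|z|\ge1$, and near every point of $\D$ which $f_j$ maps to $\gamma$. By Theorem \ref{thm:exist} there is $\lambda_0\in\Lambda_{k_0}(\C)$. Fix increasing compact sets $L_j\subset U_j$ whose interiors cover $\C$.

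Suppose that $\lambda_j\in\Lambda_{k_j}(\C)$ has been found. The set
\[
\sigma=\{z\in\overline\D\setminus\{p_{j+1}\}:f_{j+1}(z)\in\gamma([j,j+1])\}
\]
is a compact arc which meets $\partial\D$ only at one endpoint. The conformal map $\psi=f_j^{-1}\circ f_{j+1}$ of $\D\setminus\sigma$ onto $\D$ extends conformally across $\partial\D\setminus\sigma$ by Schwarz reflection. The extension satisfies $k_j\circ\psi=k_{j+1}$ almost everywhere. Let $V$ be a connected open neighborhood of $\sigma$ which misses $f_{j+1}^{-1}(L_j)$ and on which $k_{j+1}$ is positive and locally Lipschitz. Then $K=\overline\D\setminus V$ has connected complement, and $\psi^*\lambda_j\in\Lambda_{k_{j+1}}(K)$. Theorem \ref{thm:runge} gives $\lambda_{j+1}\in\Lambda_{k_{j+1}}(\C)$ with $d_K(\lambda_{j+1},\psi^*\lambda_j)<2^{-j}$.

The metrics $\mu_j=(f_j^{-1})^*\lambda_j\in\Lambda_\kappa(U_j)$ satisfy $d_{L_j}(\mu_{j+1},\mu_j)<2^{-j}$. So they converge to a metric in $\Lambda_\kappa(\C)$.
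\end{proof}

The second proposition is independent of the Runge theorem. It is proved by a finite--dimensional reduction, following the scheme of Ambrosetti, Badiale and Cingolani \cite{ABC}. For concentrating solutions of the Liouville equation on bounded domains, see \cite{BP}.

\begin{prop}\label{prop:max}
Let $W\subset\C$ be bounded and open. If $\kappa\in L^\infty(\C)$ is continuous near $\overline W$ and $\max_{\overline W}\kappa>\max\{0,\max_{\partial W}\kappa\}$, then $\Lambda_\kappa(\C)\ne\emptyset$.
\end{prop}

\begin{proof}
Scaling the metric, we may assume that $\max_{\overline W}\kappa=1$. Put $\langle z\rangle=(1+|z|^2)^{1/2}$ and consider the real Hilbert spaces
\[
\mathcal H=L^2(\C,\langle z\rangle^4\,dx\,dy),\qquad\mathcal K=L^2(\C,\langle z\rangle^{-3}\,dx\,dy).
\]
Translations act strongly continuously on both. In terms of the chordal distance $\chi$ we have $\log(|z-\xi|/\langle z\rangle)=\log\chi(z,\xi)-\log\chi(\infty,\xi)$. As a function of $\xi$, this is bounded in $L^2$ of the sphere and tends to $0$ there as $z\to\infty$. So for $\mu\in\mathcal H$,
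\begin{equation}\label{eq:G}
\Big|G\mu(z)+\frac{\log\langle z\rangle}{2\pi}\int\mu\Big|\le C\|\mu\|_{\mathcal H},\quad\text{and the left side tends to $0$ as }z\to\infty .
\end{equation}
Hence $[\mu,\nu]=\int\mu\,G\nu$ is a bounded, symmetric, translation invariant bilinear form on $\mathcal H$. It also follows that
\[
\Psi_k(\mu)=\mu-4ke^{2G\mu}\in\mathcal H,\qquad I_k(\mu)=\tfrac12[\mu,\mu]-2\int ke^{2G\mu}
\]
depend smoothly on $(k,\mu)\in\mathcal K\times\mathcal H$ as long as $\int\mu>7\pi/2$. We have $I_k'(\mu)\nu=[\Psi_k(\mu),\nu]$. If $\Psi_k(\mu)=0$, then $u=\log2+G\mu$ solves $\Delta u=-ke^{2u}$.

For a constant $k>0$, the function $\mu^k=4k(k+|z|^2)^{-2}$ has $G\mu^k=-\log(k+|z|^2)$ and is a zero of $\Psi_k$. Since $\frac d{dk}I_k(\mu^k)=-2\int e^{2G\mu^k}=-2\pi/k$, we have
\begin{equation}\label{eq:I}
I_k(\mu^k)=I_1(\mu^1)-2\pi\log k .
\end{equation}
Let $e_1,e_2$ be the partial derivatives of $\mu^1$. Then $[e_i,e_j]=b\,\delta_{ij}$ with $b>0$.

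The operator $\Psi_1'(\mu^1)\colon\nu\mapsto\nu-2\mu^1G\nu$ differs from the identity by a Hilbert--Schmidt operator. If $\nu$ is in its kernel, then $\varphi=G\nu$ solves $\Delta\varphi+2\mu^1\varphi=0$. So the $n$-th Fourier coefficient of $\varphi$ on $|z|=r$ is a constant multiple of
\[
r^{|n|}\Big(|n|+\frac{1-r^2}{1+r^2}\Big).
\]
By \eqref{eq:G}, only $n=\pm1$ can occur. Thus the kernel is spanned by $e_1,e_2$. The operator is symmetric for $[\cdot,\cdot]$ and has index $0$, so its range is $\{\nu:[\nu,e_1]=[\nu,e_2]=0\}$. Consequently the system
\begin{equation}\label{eq:LS}
\Psi_k(\mu)=c_1e_1+c_2e_2,\qquad[\mu-\mu^1,e_j]=0\quad(j=1,2)
\end{equation}
has an invertible linearization in $(\mu,c)$ near $k=1$, $\mu=\mu^1$, $c=0$. For $k$ near $1$ in $\mathcal K$ it has a unique solution $(\mu(k),c(k))$ near $(\mu^1,0)$, which is smooth in $k$. For constant $k$ we have $\mu(k)=\mu^k$, because $\mu^k$ is radial.

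Fix a small $\eta>0$ and put $W_\eta=\{z\in\overline W:\kappa(z)\ge1-\eta\}$. This is a compact subset of $W$, and $\kappa=1-\eta$ on its boundary. Let $k_a(z)=\kappa(\varepsilon(z+a))$. As $\varepsilon\to0$, we have $\|k_a-\kappa(\varepsilon a)\|_{\mathcal K}\to0$ uniformly for $\varepsilon a\in W_\eta$. By \eqref{eq:I},
\[
\Phi(a):=I_{k_a}(\mu(k_a))=I_1(\mu^1)-2\pi\log\kappa(\varepsilon a)+o(1).
\]
So for small $\varepsilon$ the continuous function $\Phi$ attains its minimum over $\varepsilon^{-1}W_\eta$ at an interior point.

Put $m_a=\mu(k_a)(\cdot-a)$, $\mu^1_a=\mu^1(\cdot-a)$ and $e_{j,a}=e_j(\cdot-a)$. With the fixed function $k_0=\kappa(\varepsilon\,\cdot)$ we have $\Phi(a)=I_{k_0}(m_a)$ and
\[
\Psi_{k_0}(m_a)=\sum_jc_j(k_a)\,e_{j,a},\qquad[m_a-\mu^1_a,e_{j,a}]=0 .
\]
The data $\mu^1_a$, $e_{j,a}$ of this system are smooth in $a$. Its linearization is a translate of that of \eqref{eq:LS}, hence invertible. So the continuous family $m_a$ is smooth in $a$. Differentiating the constraints gives
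\[
[\partial_{a_i}m_a,e_{j,a}]=-b\,\delta_{ij}+[\mu(k_a)-\mu^1,\partial_ie_j].
\]
This matrix is invertible if $\eta$ and $\varepsilon$ are small. At the minimum point,
\[
0=\partial_{a_i}\Phi=\sum_jc_j(k_a)\,[\partial_{a_i}m_a,e_{j,a}],\qquad i=1,2,
\]
so $c(k_a)=0$. Hence $u=\log2+Gm_a$ solves $\Delta u=-\kappa(\varepsilon z)e^{2u}$, and $u(z/\varepsilon)-\log\varepsilon$ solves \eqref{eq:gauss}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:univ}}

The space $\Lambda_\kappa(X)$ is nonempty by Theorem \ref{thm:exist}. We use the usual category argument, as in \cite{PR}. For $\mu\in\Lambda_{\kappa_\infty}(X)$, a compact set $L$ and $m\in\N$, consider the open set
\[
U(\mu,L,m)=\big\{\lambda\in\Lambda_\kappa(X):d_L(\phi_n^*\lambda,\mu)<1/m\text{ for some }n\ge m\big\}.
\]
Let $\mu$ run through a countable dense set, $L$ through an exhaustion and $m$ through $\N$. The intersection of these open sets consists of the metrics we want. By Baire's theorem it suffices to show that each of them is dense.

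Let $\lambda_0\in\Lambda_\kappa(X)$, and let $K\supset L$ be an arbitrarily large compact set as in Definition \ref{def:adm}. Lemma \ref{lem:pert} gives $\mu_n\in\Lambda_{\kappa\circ\phi_n}(K)$ with $d_K(\mu_n,\mu)\to0$. Choose $n\ge m$ as in Definition \ref{def:adm} with $d_K(\mu_n,\mu)<1/m$. The metric which equals $\lambda_0$ near $K$ and $(\phi_n^{-1})^*\mu_n$ near $\phi_n(K)$ belongs to $\Lambda_\kappa(K\cup\phi_n(K))$. By Theorem \ref{thm:runge} it can be approximated on this set by $\lambda\in\Lambda_\kappa(X)$. If the approximation is close enough, then $\lambda\in U(\mu,L,m)$, and $d_K(\lambda,\lambda_0)$ is as small as we like. \qed

\end{document}
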